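\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\newcommand{\bigO}{{\mathcal O}}
\newcommand{\TC}{{\rm TC}_{n,k}}
\newcommand{\SSTC}{{\rm SSTC}_{n,k}}
\newcommand{\GTC}{{\rm GTC}_{n,k}}
\newcommand{\GN}{{\rm GN}_{n,k}}

\title{A Short Proof of the Cube-Root Threshold\\ for Tree-Child and Galled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs and Yu recently showed that, for $k=o(n^{1/2})$, a random tree-child network with $n$
leaves and $k$ reticulations stops being semi-simplex when $k$ passes $n^{1/3}$, and that the
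fixed-$k$ counting formula for galled networks fails at the same point. We give short,
self-contained proofs of both results, based on one coefficient estimate and a random
relabeling of leaves. For galled networks, the argument also replaces the additive error term of
Fuchs and Yu by a relative one. It thus determines their number asymptotically in the whole
range $k=o(n^{1/2})$.
\end{abstract}

\section{Introduction and Results}

Phylogenetic networks extend phylogenetic trees by allowing lineages to merge as well as to
split; see \cite{HuRuSc,St}. Two basic questions about a class of networks are how large it is
and what a typical member looks like. This paper gives simpler proofs of two recent answers of
Fuchs and Yu \cite{FuYu} for networks with few reticulations. We first fix the terminology and
recall what is known.

\begin{df}[Phylogenetic Networks]
A {\it phylogenetic network} with $n$ leaves is an acyclic digraph without parallel edges in
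which every node has one of the (indegree, outdegree) pairs $(0,1)$, $(1,0)$, $(1,2)$, $(2,1)$.
There is exactly one node of the first type, the {\it root}. The nodes of the second type are the
{\it leaves} and carry the labels $1,\ldots,n$, one each. Nodes of the last two types are
{\it tree nodes} and {\it reticulations}, respectively.
\end{df}

Networks are counted up to isomorphisms that preserve all labels. A network without
reticulations is a {\it phylogenetic tree}. The following class goes back to \cite{CaRoVa}; for
a study of its semi-simplex subclass, see \cite{FuTCYu}.

\begin{df}[Tree-Child Networks]
A network is {\it tree-child} if no node other than a leaf has only reticulations as children. A
tree-child network is {\it semi-simplex} if no reticulation lies below another one.
\end{df}

We write $\TC$ and $\SSTC$ for the sizes of these two classes when there are $n$ leaves and $k$
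reticulations, and we set
\[
A_{n,k}:=\frac{2^{k-1}\sqrt{2}}{k!}\left(\frac{2}{e}\right)^n n^{n+2k-1},
\qquad \varepsilon:=\sqrt{\frac{k}{n}}+\frac{k^2}{n}.
\]
For fixed $k$, both numbers are asymptotic to $A_{n,k}$; see \cite{FuGiMa,FuHuYu}. Yu and Zhang
\cite{YuZh} extended this to $k=o(n^{1/2})$ for tree-child networks and for the class of all
networks. Semi-simplex networks behave differently.

\medskip
{\it Throughout the paper, $n\to\infty$, $1\leq k=o(n^{1/2})$, and all implied constants are
absolute.} In particular, $\varepsilon\to0$. (For $k=0$, every class consists of the phylogenetic
trees.)

\begin{pro}[\cite{FuYu}]\label{pro-SSTC}
We have $\SSTC=A_{n,k}\,e^{-\sqrt{2k^3/n}}\,(1+\bigO(\varepsilon))$.
\end{pro}

This leads to the phase transition, the first main result of Fuchs and Yu.

\begin{thm}[\cite{FuYu}]\label{thm-phase}
A uniformly random tree-child network with $n$ leaves and $k$ reticulations is semi-simplex with
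probability
\[
e^{-\sqrt{2k^3/n}}\left(1+\bigO\left(k/\sqrt{n}\right)\right).
\]
This probability tends to $1$ if $k=o(n^{1/3})$, to $e^{-\sqrt{2}c^{3/2}}$ if $k\sim cn^{1/3}$,
and to $0$ if $k/n^{1/3}\to\infty$.
\end{thm}

Their second main result is about the following class; see \cite{HuKl}.

\begin{df}[Galled Networks]
A network is {\it galled} if each reticulation is the end of two edge-disjoint paths that start
at the same tree node and otherwise visit only tree nodes.
\end{df}

Let $\GN$ count the galled networks with $n$ leaves and $k$ reticulations, and let $\GTC$ count
those that are also tree-child. For fixed $k$, both numbers are again asymptotic to $A_{n,k}$;
see \cite{ChFu,ChFuYu}. Fuchs and Yu proved that $\GTC\sim\SSTC$ and that
\begin{equation}\label{additive}
\GN=A_{n,k}\left(e^{-\sqrt{2k^3/n}}+o(1)\right).
\end{equation}
We prove a sharper statement, which appears to be new when $k/n^{1/3}\to\infty$.

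\begin{thm}\label{thm-GN}
Both $\GN$ and $\GTC$ are of the form
\[
A_{n,k}\,e^{-\sqrt{2k^3/n}}\,(1+\bigO(\varepsilon)).
\]
In particular, (\ref{additive}) holds, and $\GN\sim A_{n,k}$ if and only if $k=o(n^{1/3})$.
\end{thm}

Let us compare our approach with earlier work. Our starting point, Lemma~\ref{lmm-exact}, is the
decomposition used in \cite{FuYu}, which rests on a formula of Cardona and Zhang \cite{CaZh}.
Fuchs and Yu rewrite it with a hypergeometric transformation and then prove a uniform transfer
theorem by expanding ratios of gamma functions. We keep their idea of evaluating the generating
function of trees just below its singularity and bounding the error by a second moment. However,
we apply it directly to the counting formula, where two elementary inequalities suffice.

For galled networks, the proof in \cite{FuYu} uses a functional equation from \cite{ChFuYu},
Lagrange inversion, an inductive bound for convolutions, and the count of all networks from
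\cite{YuZh}. We replace these by a symmetry argument. A network is cut open into a tree, and one
asks how likely it is that gluing the loose ends back at random gives a galled network. Cutting
reticulation edges is a familiar device \cite{FuGiMa,GuRaZh}, and the random gluing is in the
spirit of the pairing model for random graphs \cite{Bo}. We also reprove the asymptotics of
$\TC$ from \cite{YuZh}, so no counting result for networks is assumed.

Section~\ref{sec-sstc} contains the proofs of Proposition~\ref{pro-SSTC} and
Theorem~\ref{thm-phase}, and Section~\ref{sec-gn} that of Theorem~\ref{thm-GN}. A few comments
are collected in Section~\ref{sec-con}.

\section{Semi-simplex Tree-Child Networks}\label{sec-sstc}

We use the standard facts that a phylogenetic tree with $\ell$ leaves has $2\ell-1$ edges, and
that the number $t_\ell$ of such trees satisfies
\[
t_{\ell+1}=(2\ell-1)t_\ell=\frac{(2\ell)!}{2^\ell\ell!},\qquad
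T(z):=\sum_{\ell\geq1}t_\ell\frac{z^\ell}{\ell!}=1-\sqrt{1-2z};
\]
see, e.g., \cite{FlSe}. Put
\[
\theta:=\sqrt{2k/n},\qquad q_\ell:=\frac{t_{\ell+1}}{2^\ell\ell!}=\frac{1}{4^\ell}\binom{2\ell}{\ell},
\qquad B:=t_{n+1}(2n)^{2k-1}.
\]
Then $k\theta=\sqrt{2k^3/n}$, and Stirling's formula gives $q_\ell\sim1/\sqrt{\pi\ell}$ and
\begin{equation}\label{B-A}
B=2^kk!\,A_{n,k}\,(1+\bigO(1/n)).
\end{equation}

To {\it number} a network is to label its reticulations by $1,\ldots,k$ and to declare one parent
of each reticulation the {\it first parent}. Call a tree node or reticulation {\it bad} if all its
children are reticulations, and let $d(N)$ be the number of bad nodes of $N$. The following
bottom-up argument is standard; compare \cite{Ba}.

\begin{lmm}\label{lmm-aut}
A network $N$ gives rise to at least $2^kk!/2^{d(N)}$ distinct numbered networks, and to exactly
$2^kk!$ if it is tree-child.
\end{lmm}

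\begin{proof}
There are $2^kk!$ numberings, and two of them give the same numbered network only if an
automorphism of $N$ carries one to the other. An automorphism fixes the leaves and the root.
Choose the images of the other nodes one at a time, children before parents. The image of a node
is a parent of the image of each of its children. This leaves at most two options for a bad node
and at most one for any other node. So there are at most $2^{d(N)}$ automorphisms. For a
tree-child network, $d(N)=0$.
\end{proof}

Next comes the exact formula. As usual, $[z^n]$ extracts the coefficient of $z^n$.

\begin{lmm}[\cite{CaZh,FuYu}]\label{lmm-exact}
With $\sigma_\ell:=t_{\ell+1}\,(2\ell)(2\ell+1)\cdots(2\ell+2k-2)$,
\[
2^kk!\,\SSTC=n![z^n]\,T(z)^k\sum_{\ell\geq0}\sigma_\ell\frac{z^\ell}{\ell!}.
\]
\end{lmm}

\begin{proof}
The left side counts numbered semi-simplex networks. In such a network, delete all edges that
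enter a reticulation. Each reticulation becomes the root of a phylogenetic tree, which accounts
for $T(z)^k$. By the tree-child property, the parents of the reticulations are $2k$ distinct tree
nodes, each of which keeps one child. Hence, the rest is a phylogenetic tree, say with
$\ell\geq1$ leaves, whose edges are subdivided by $2k$ labeled nodes. Placing these nodes one
after another shows that there are $t_\ell(2\ell-1)(2\ell)\cdots(2\ell+2k-2)=\sigma_\ell$ such
subdivided trees. Any choice of these pieces gives back a numbered semi-simplex network, and
$\sigma_0=0$.
\end{proof}

The next lemma contains all the analysis in this paper. It is stated with some slack so that it
also applies in Section~\ref{sec-gn}.

\begin{lmm}\label{lmm-tech}
Let $0\leq j\leq k$, and suppose that for all $\ell\geq0$,
\begin{equation}\label{sandwich}
t_{\ell+1}(2\ell)^{2k-1}\leq\alpha_\ell\leq t_{\ell+1}(2\ell+5)(2\ell+10k)^{2k-2}.
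\end{equation}
Then
\[
n![z^n]\,T(z)^j\sum_{\ell\geq0}\alpha_\ell\frac{z^\ell}{\ell!}=Be^{-j\theta}(1+\bigO(\varepsilon)).
\]
\end{lmm}

\begin{proof}
Let $p_m:=2^{-m}[z^m]T(z)^j\geq0$. The left side equals $B\sum_{m\geq0}p_mr_m$, where $r_m:=0$
for $m>n$ and
\[
r_m:=\frac{q_\ell}{q_n}\cdot\frac{\alpha_\ell}{t_{\ell+1}(2n)^{2k-1}}
\qquad\text{for }\ell=n-m\geq0.
\]
Put $s_1:=(2k-1)/n$ and $s_2:=(2k-2)/n$. We claim that for all $m\geq0$,
\begin{equation}\label{rm}
e^{-s_1m}\left(1-\frac{(2k-1)m^2}{n^2}\right)\leq r_m\leq
e^{-s_2m}\left(1+\bigO\left(\frac{k^2}{n}\right)\right).
\end{equation}
This is trivial for $m>n$, so let $y:=m/n\leq1$. Since $q_\ell$ is decreasing,
$r_m\geq(1-y)^{2k-1}$. The lower bound now follows from $1-y\geq e^{-y}(1-y^2)$ and Bernoulli's
inequality. For the upper bound, $q_{\ell+1}/q_\ell=(2\ell+1)/(2\ell+2)$ shows that the unbounded
sequence $(2\ell+5)q_\ell$ increases from $\ell=2$ on. For large $n$, its maximum over
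$\ell\leq n$ is therefore attained at $\ell=n$, and
\[
r_m\leq\frac{2n+5}{2n}\left(1+\frac{5k-m}{n}\right)^{2k-2}\leq\frac{2n+5}{2n}\,e^{10k^2/n}\,e^{-s_2m}.
\]

It remains to sum (\ref{rm}) against $p_m$. For $s\geq0$,
\[
g(s):=\sum_{m\geq0}p_me^{-sm}=f(s)^j,\qquad\text{where } f(s):=1-\sqrt{1-e^{-s}}.
\]
As $s\to0$, we have $\log f(s)=-\sqrt{s}+\bigO(s)$. Moreover,
$|\sqrt{s_i}-\theta|\leq|s_i-\theta^2|/\theta\leq\sqrt{2/(kn)}$. Hence,
\[
g(s_i)=e^{-j\theta}(1+\bigO(\varepsilon))\qquad(i=1,2).
\]
Finally, $f(s)\to1$, $f'(s)=\bigO(s^{-1/2})$ and $f''(s)=\bigO(s^{-3/2})$ as $s\to0$. Since
$s_1\geq k/n$,
\[
\frac{2k-1}{n^2}\sum_{m\geq0}m^2p_me^{-s_1m}=\frac{2k-1}{n^2}\,g''(s_1)
=\bigO\Biggl(\frac{k}{n^2}\biggl(\frac{k^2}{s_1}+\frac{k}{s_1^{3/2}}\biggr)g(s_1)\Biggr)
=\bigO(\varepsilon g(s_1)).
\]
So both sides of (\ref{rm}) sum to $e^{-j\theta}(1+\bigO(\varepsilon))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-SSTC}]
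The numbers $\sigma_\ell$ satisfy (\ref{sandwich}). Apply Lemma~\ref{lmm-tech} with $j=k$ to
Lemma~\ref{lmm-exact}, and use (\ref{B-A}).
\end{proof}

For the phase transition, we also need the total number of tree-child networks. Yu and Zhang
derived it from the exact recurrence for $\TC$ proved in \cite{LiEtAl}, and it is quoted as a
known result in \cite{FuYu}. We include a direct proof, which adds random edges to a random tree,
as in the tree decoration method of \cite{FuStZh}.

\begin{lmm}[\cite{YuZh}]\label{lmm-TC}
We have $\TC=A_{n,k}\left(1+\bigO(k/\sqrt{n})\right)$.
\end{lmm}

\begin{proof}
In a numbered tree-child network, delete the edge from each first parent to its reticulation. The
result is a phylogenetic tree subdivided by $2k$ labeled nodes, and it determines the numbered
network. Thus, $2^kk!\,\TC\leq\sigma_n=B(1+\bigO(k^2/n))$.

Conversely, choose a uniform phylogenetic tree $\tau$ with $n$ leaves and independent uniform
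edges $e_1,f_1,\ldots,e_k,f_k$ of $\tau$. Subdivide $e_i$ by $x_i$ and $f_i$ by $y_i$, and add
the edges $(x_i,y_i)$. Suppose that
\begin{itemize}
\item[(a)] no two of the $2k$ chosen edges have a node in common, and
\item[(b)] there are no distinct indices $i_1,\ldots,i_r$, $r\geq1$, such that $e_{i_{h+1}}$ lies
below $f_{i_h}$ for all $1\leq h\leq r$, where $i_{r+1}:=i_1$.
\end{itemize}
By (b), the graph is acyclic and the child of the root is not a reticulation. By (a), the graph is
simple and every other non-leaf node has a child that is a node of $\tau$. So we obtain a
tree-child network, numbered by making $y_i$ reticulation $i$ with first parent $x_i$. Different
choices give different numbered networks.

Each edge meets at most four others, so (a) fails with probability $\bigO(k^2/n)$. Let
$p=p(\tau)$ be the probability, given $\tau$, that $e_1$ lies below $f_1$. The $r$ conditions in
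(b) involve disjoint pairs of the random edges, and hence are independent given $\tau$. So (b)
fails with conditional probability at most
\[
\min\Bigl\{1,\sum_{r\geq1}(kp)^r\Bigr\}\leq2kp.
\]
If $e_1$ lies below $f_1$, splitting $\tau$ at $f_1$ gives a tree with one extra leaf and a tree
with a distinguished edge. On $\ell$ labeled leaves, there are at most $t_{\ell+1}$ objects of
either kind. The number of such triples $(\tau,e_1,f_1)$ is therefore at most
$n![z^n]T'(z)^2=2^nn!$, and
\[
{\mathbb E}(p)\leq\frac{2^nn!}{t_n(2n-1)^2}=\frac{1}{(2n-1)q_n}=\bigO(n^{-1/2}).
\]
Consequently,
$2^kk!\,\TC\geq t_n(2n-1)^{2k}(1-\bigO(k/\sqrt{n}))=B(1-\bigO(k/\sqrt{n}))$. The claim follows
from (\ref{B-A}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-phase}]
The probability is $\SSTC/\TC$. Use Proposition~\ref{pro-SSTC}, Lemma~\ref{lmm-TC} and
$\varepsilon=\bigO(k/\sqrt{n})$.
\end{proof}

\section{Galled Networks}\label{sec-gn}

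Every semi-simplex network is galled: the two parents of a reticulation have no reticulation
above them, so the required paths can be started at their lowest common ancestor. Thus,
\begin{equation}\label{chain}
\SSTC\leq\GTC\leq\GN,
\end{equation}
and Theorem~\ref{thm-GN} only needs an upper bound for $\GN$.

A {\it marked tree} is a phylogenetic tree with leaves $1,\ldots,n,a_1,\ldots,a_k$ whose edges are
subdivided by $k$ further nodes $b_1,\ldots,b_k$. The $a_i$ and $b_i$ are its {\it marks}. A node
other than the root or a leaf is {\it bad} if all its children are marks, and a marked tree with
$d$ bad nodes has {\it weight} $2^d$.

We {\it cut} a numbered network as follows. For each $i$, redirect the edge from the first parent
of reticulation $i$ to a new leaf $a_i$, and rename that reticulation $b_i$. The resulting graph
is acyclic and all its non-root nodes have indegree one, so it is a marked tree. It has the same
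bad nodes as the network, and merging each $a_i$ with $b_i$ recovers the numbered network. By
Lemma~\ref{lmm-aut}, we obtain:
\begin{equation}\label{cut}
\text{\it the marked trees cut from any one network have total weight at least $2^kk!$,}
\end{equation}
and no marked tree is cut from two different networks.

Call $b_i$ {\it free} if no mark lies below it. Let $W_j$ be the total weight of the marked trees
in which $b_1,\ldots,b_j$ are free.

\begin{lmm}\label{lmm-W}
For $0\leq j\leq k$, we have $W_j=Be^{-j\theta}(1+\bigO(\varepsilon))$.
\end{lmm}

\begin{proof}
Remove the $j$ phylogenetic trees that hang from $b_1,\ldots,b_j$, so that these nodes become
leaves. This does not change the set of bad nodes. Hence, $W_j$ is the left side of the formula
in Lemma~\ref{lmm-tech}, where $\alpha_\ell$ is the total weight of the possible remainders with
unmarked leaves $1,\ldots,\ell$. We have to check (\ref{sandwich}).

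Each remainder is built exactly once by the following procedure. Start with one of the
$t_{\ell+1}$ phylogenetic trees with leaves $1,\ldots,\ell,a_1$; it has weight one. Then insert
the other $2k-1$ marks in a fixed order, the leaves first. To insert a mark, subdivide an edge by
a new node, and either attach the mark to this node (for a leaf) or make this node the mark
(otherwise). When $i$ marks are present, there are between $2\ell+1$ and $2\ell+2i-1$ edges to
choose from. Since weights are at least one, this gives the lower bound in (\ref{sandwich}).

An insertion into the edge $(u,v)$ creates at most one bad node. Indeed, if $v$ is a mark, only
the subdividing node can become bad, and otherwise only $u$ can. Moreover, a bad node is created
only if $u$, $v$ or the sibling of $v$ is a mark, which is the case for at most $3i$ edges. So
the step multiplies the total weight by at most $(2\ell+2i-1)+3i\leq2\ell+5i$. Taking
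$i=1,\ldots,2k-1$ gives the upper bound.
\end{proof}

We now bring in the galled condition. The {\it anchor} of a mark is the nearest of the nodes
$b_1,\ldots,b_k$ strictly above it, or the root if there is no such node. A marked tree is
{\it balanced} if $a_i$ and $b_i$ have the same anchor for every $i$. Cutting a galled network
always gives a balanced tree, because the two paths that end at reticulation $i$ become paths
from a common tree node to $a_i$ and $b_i$ that pass only through tree nodes.

\begin{lmm}\label{lmm-relabel}
We have
\[
2^kk!\,\GN\leq W_k+\sum_{s=1}^{k}\frac{W_{k-s}-W_k}{s!}.
\]
\end{lmm}

\begin{proof}
Take a marked tree in which exactly $s$ of the $b_i$ are not free. These $s$ nodes and the root
are precisely the nodes that occur as anchors. Permute the labels $a_1,\ldots,a_k$ uniformly at
random. The result can be balanced only if each anchor has as many $a$-marks as $b$-marks. If
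these common numbers are $k_0,\ldots,k_s$, then they are positive and sum to $k$, and the result
is balanced with probability
\[
\frac{k_0!\cdots k_s!}{k!}\leq\frac{(k-s)!}{k!}.
\]
Here, we have used $x!\,y!\leq(x+y-1)!$, valid for $x,y\geq1$, a total of $s$ times.

Let $V_s$ be the total weight of the marked trees whose free nodes are exactly
$b_1,\ldots,b_{k-s}$. By symmetry, the marked trees with exactly $s$ non-free nodes have total
weight $\binom{k}{s}V_s$. Every permutation of the labels $a_i$ is a weight-preserving bijection
of this set. Averaging over the permutations shows that its balanced members have total weight at
most
\[
\binom{k}{s}V_s\cdot\frac{(k-s)!}{k!}=\frac{V_s}{s!}.
\]
Thus, by (\ref{cut}), $2^kk!\,\GN\leq\sum_{s=0}^kV_s/s!$. Finally, $V_0=W_k$, and
$V_s\leq W_{k-s}-W_k$ for $s\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-GN}]
For large $n$, we have $\theta\leq1$, and so
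$e^{s\theta}-1\leq s\theta e^s=\bigO(\varepsilon se^s)$. Lemma~\ref{lmm-W} gives, for
$1\leq s\leq k$,
\[
W_{k-s}-W_k=Be^{-k\theta}\left(e^{s\theta}-1+\bigO(\varepsilon e^{s\theta})\right)
=\bigO\left(Be^{-k\theta}\,\varepsilon se^s\right).
\]
Since $\sum_{s\geq1}se^s/s!$ converges, Lemma~\ref{lmm-relabel} and (\ref{B-A}) yield
\[
\GN\leq A_{n,k}\,e^{-k\theta}(1+\bigO(\varepsilon)).
\]
The matching lower bound, for both $\GN$ and $\GTC$, follows from (\ref{chain}) and
Proposition~\ref{pro-SSTC}.
\end{proof}

\begin{rem}
By (\ref{cut}), the number of all networks with $n$ leaves and $k$ reticulations is at most
$W_0/(2^kk!)=A_{n,k}(1+\bigO(\varepsilon))$. Together with Lemma~\ref{lmm-TC}, this also recovers
the result of \cite{YuZh} that this number is asymptotic to $A_{n,k}$.
\end{rem}

\section{Conclusion}\label{sec-con}

We have reproved the two main results of \cite{FuYu} from the count of phylogenetic trees alone.
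Lemma~\ref{lmm-W} shows where the exponent $1/3$ comes from. Requiring that nothing reticulate
lies below a given reticulation costs a factor of about $e^{-\theta}$, and these costs multiply.
The total cost $e^{-k\theta}$ becomes visible when $k\sqrt{k/n}$ is of order one.

Lemma~\ref{lmm-relabel} shows why galled networks have the same threshold. There are
$\binom{k}{s}$ ways to choose $s$ reticulations with others below them, but the chance that the
loose ends then pair up as a galled network requires is at most $(k-s)!/k!$, which cancels this
gain. As a consequence, a random galled network is a semi-simplex tree-child network with
probability $1-\bigO(\varepsilon)$ throughout the range $k=o(n^{1/2})$, on both sides of the
cube-root threshold. For the smaller class of galled tree-child networks, this was shown in
\cite{FuYu}, with the finer error term $\bigO(\sqrt{k/n})$.

\end{document}
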